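\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\Ne{\mathcal{N}}
\def\norm#1{\|{#1}\|}
\def\half{\frac12}
\def\dist{\mathop{\rm dist}\nolimits}
\def\step#1{\par\smallskip\noindent{\sl #1}\par\smallskip\noindent\ignorespaces}

\title{Multi-bump solutions for logarithmic Schr\"odinger equations by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Tanaka and Zhang on multi-bump solutions of
$$ -\Delta u+V(x)u=Q(x)u\log u^2,\quad u>0\ \text{ in }\R^N,\qquad u\in H^1(\R^N), $$
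with $N\ge1$ and positive periodic coefficients $V$, $Q$. Adding the square of a localized Nehari functional to the energy turns an isolated ground state into a strict local minimizer. Multi-bump solutions are then found by minimizing over a closed convex set, and the added term vanishes at the minimizer.
\end{abstract}

\section{Introduction}
This note concerns positive solutions of
\begin{equation}\label{LS}\tag{LS}
-\Delta u+V(x)u=Q(x)u\log u^2\quad\text{in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
Throughout, $N\ge 1$ and the coefficients are subject to the following conditions:
\begin{enumerate}
\item[(A1)] $V$ and $Q$ are continuous and positive;
\item[(A2)] $V$ and $Q$ are invariant under translations by $\Z^N$.
\end{enumerate}
The equation comes from the wave mechanics of Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Its energy
$$ I(u)=\half\int_{\R^N}\bigl(|\nabla u|^2+Vu^2\bigr)-\half\int_{\R^N}Q\,(u^2\log u^2-u^2) $$
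equals $+\infty$ outside the set
$$ \D=\{u\in H^1(\R^N);\ u^2\log u^2\in L^1(\R^N)\}. $$
For this reason d'Avenia--Montefusco--Squassina \cite{dMS} and Squassina--Szulkin \cite{SS} used non-smooth critical point theory, for constant and for periodic coefficients respectively.

Tanaka and Zhang \cite{TZ} showed that, under a finiteness condition, ground states placed far apart can be glued into positive solutions. They adapt the minimax method of S\'er\'e \cite{Se} and Coti Zelati--Rabinowitz \cite{CZR} to $2L$-periodic problems and then let $L\to\infty$. This requires a decomposition of Palais--Smale sequences, gradient estimates uniform in $L$, a deformation flow, an exterior problem with decay estimates, and an intersection lemma. For later multi-bump results with non-periodic potentials, see Alves--Ji \cite{AJ}, Wang--Zhang--Zhang \cite{WZZ} and Liu--Wei--Zou \cite{LWZ}.

Our aim is to prove the theorem of \cite{TZ} without any of these tools. By a solution of \eqref{LS} we mean a function in $\D$ that satisfies the equation in the sense of distributions. Put
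$$ M(u)=\half\int_{\R^N}Qu^2,\qquad \Ne=\{u\in\D\setminus\{0\};\ I(u)=M(u)\},\qquad b=\inf_{\Ne}I. $$
Thus $\Ne$ is the Nehari set. A \emph{ground state} is a positive solution with energy $b$. We call it \emph{isolated} if some $H^1$-neighborhood of it contains no other ground state. For $P=(P_1,\dots,P_k)\in(\Z^N)^k$ we write $d(P)=\min_{i\ne j}|P_i-P_j|$.

\begin{thm}\label{thm:1}
Let (A1) and (A2) hold, let $k\ge2$, and let $\omega_1,\dots,\omega_k$ be isolated ground states, not necessarily distinct. For every $r>0$ there is $d_r>0$ such that, whenever $P\in(\Z^N)^k$ and $d(P)\ge d_r$, problem \eqref{LS} has a positive solution $u$ with
$$ \Bigl\|u-\sum_{i=1}^k\omega_i(\cdot-P_i)\Bigr\|_{H^1(\R^N)}<r. $$
\end{thm}

\begin{remark}
Theorem \ref{thm:1} contains \cite[Theorem 1]{TZ}, where it is assumed that for some $\alpha>0$
\begin{equation}\label{star}\tag{$*$}
\text{the positive solutions with $I\le b+\alpha$ form finitely many $\Z^N$-orbits.}
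\end{equation}
Under \eqref{star} every ground state is isolated. Indeed, a sequence of distinct ground states has a subsequence of the form $w(\cdot-z_n)$ with $|z_n|\to\infty$, and this tends weakly to $0$. Now take $k=2$, $P_1=0$, and the largest $d_r$ over the finitely many pairs of representatives of the ground state orbits.

In \cite{TZ} the level $b$ is called $b_\infty$ and is defined after changing the nonlinearity for negative $u$. This makes no difference. Since $u\mapsto|u|$ preserves $\Ne$ and $I$, we have $b_\infty\le b$. The solutions glued in \cite{TZ} are positive, have energy $b_\infty$ and lie in $\Ne$ by \eqref{eq:cut} below, so $b\le b_\infty$.
\end{remark}

The idea of the proof is as follows. For a fixed cut-off function $\chi$ let $\Lambda(u)=I'(u)(\chi u)$. We minimize
$$ I(u)+\frac1{2b}\sum_{i=1}^k\Lambda\bigl(u(\cdot+P_i)\bigr)^2 $$
over the non-negative functions in a small ball around $\sum_i\omega_i(\cdot-P_i)$. The $i$-th square compensates for the energy that can be lost by changing the height of the $i$-th bump, and this forces the minimizer away from the boundary of the ball. Testing its Euler--Lagrange equation with $\chi(\cdot-P_i)u$ shows that each square is zero. Only compactly supported variations occur, so the lack of smoothness of $I$ plays no role. Apart from basic facts on Sobolev spaces, the only result we quote is the strong maximum principle.

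Closest in spirit is the work of Li and Wang \cite{LW}, who proposed gluing minimizers on the Nehari manifold as an alternative to the method of \cite{Se,CZR} for superlinear equations. One Nehari constraint for each bump is used by Cerami--Passaseo--Solimini \cite{CPS} and, for the logarithmic nonlinearity, in \cite{LWZ}. We replace such constraints by a penalty. Penalizing the square of a part of the stationarity condition is a known device in nonlinear programming; see Di Pillo--Grippo \cite{DG}.

The same argument gives the periodic solutions of \cite[Theorem 2]{TZ}, although we do not need them for Theorem \ref{thm:1}. Fix $\psi\in C_0^\infty(\R^N,[0,1])$ with $\psi=1$ for $|x|\le\frac14$ and $\psi=0$ for $|x|\ge\half$. Let $\psi_s=\psi(\cdot/s)$, and for $L\in\N$ and $0<s\le L$ put
\begin{gather*}
\Omega_{s,P,L}=\sum_{i=1}^k\sum_{z\in\Z^N}(\psi_s\omega_i)(\cdot-P_i-2Lz),\\
d_L(P)=\min\Bigl\{L,\ \min_{i\ne j}\dist(P_i-P_j,2L\Z^N)\Bigr\}.
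\end{gather*}

\begin{thm}\label{thm:2}
In the setting of Theorem \ref{thm:1}, for every $r>0$ there is $d_r'>0$ with the following property. If $d_L(P)\ge d_r'$ and $d_r'\le s\le L$, then the differential equation in \eqref{LS} has a positive $2L\Z^N$-periodic solution $u\in H^1_{loc}(\R^N)$ with $\norm{u-\Omega_{s,P,L}}_{H^1([-L,L]^N)}<r$.
\end{thm}

Section \ref{sec:2} collects elementary properties of $I$. Section \ref{sec:3} introduces the penalty and studies it near one ground state. Both theorems are proved in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}
\subsection{Notation and local properties of the energy}
We write $D_\ell=[-\ell,\ell]^N$, always with $\ell\in\N$. For $U\subset\R^N$ let
$$ \norm u_U^2=\int_U\bigl(|\nabla u|^2+Vu^2\bigr),\qquad I_U(u)=\half\norm u_U^2-\half\int_UQ\,(u^2\log u^2-u^2). $$
The norm $\norm\cdot=\norm\cdot_{\R^N}$ is equivalent to that of $H^1(\R^N)$.

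Fix $p>2$, with $p<\frac{2N}{N-2}$ if $N\ge3$. Since $t^2\log t^2\le C|t|^p$, the integrand of $I(u)$ has an integrable negative part. Hence for $u\in H^1(\R^N)$
\begin{equation}\label{eq:exh}
I_{D_\ell}(u)\to I(u)\in(-\infty,\infty]\quad\text{as }\ell\to\infty,
\end{equation}
and $I(u)<\infty$ exactly when $u\in\D$.

The function $t^2\log t^2$ is of class $C^1$, with derivative bounded by $C(1+|t|^{p-1})$. So $I_{D_\ell}$ is of class $C^1$ on $H^1(D_\ell)$, a fact also used in \cite{SS,TZ}. By Rellich's theorem, $u_n\rightharpoonup u$ in $H^1(D_\ell)$ implies
\begin{equation}\label{eq:split}
I_{D_\ell}(u_n)=I_{D_\ell}(u)+\half\norm{u_n-u}_{D_\ell}^2+o(1).
\end{equation}
If $u\in\D$ and $\varphi\in H^1(\R^N)$ has compact support, then $t\mapsto I(u+t\varphi)$ is differentiable, and its derivative at $0$ is
$$ I'(u)\varphi=\int_{\R^N}\bigl(\nabla u\cdot\nabla\varphi+Vu\varphi-Qu\varphi\log u^2\bigr). $$
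By density, $u$ is a solution if and only if $I'(u)\varphi=0$ for all such $\varphi$.

For $u\in\D$, dominated convergence gives, as $s\to\infty$,
\begin{equation}\label{eq:cut}
\norm{\psi_su-u}\to0,\quad I(\psi_su)\to I(u),\quad I'(u)(\psi_su)\to2\bigl(I(u)-M(u)\bigr).
\end{equation}
For the second limit, write $(\psi_su)^2\log(\psi_su)^2=\psi_s^2u^2\log u^2+u^2\psi_s^2\log\psi_s^2$. By the third, non-zero solutions lie in $\Ne$. From now on $\omega_1,\dots,\omega_k$ are as in Theorem \ref{thm:1}. In particular $b=I(\omega_i)=M(\omega_i)>0$.

\subsection{Small functions and positivity}
\begin{lem}\label{lem:small}
There is $\rho_0>0$ such that, if $U$ is a union of cubes $z+[0,1]^N$, $z\in\Z^N$, up to a null set, then
$$ \norm u_U\le2\rho_0\quad\text{implies}\quad I_U(u)\ge\tfrac14\norm u_U^2. $$
\end{lem}

\begin{proof}
Sobolev's inequality on each cube $K$ of $U$ gives $\int_U|u|^p\le C\sum_K\norm u_K^p\le C\norm u_U^p$. Thus $I_U(u)\ge\half\norm u_U^2-C'\norm u_U^p$, with $C'$ independent of $U$.
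\end{proof}

\begin{lem}\label{lem:pos}
A non-negative solution $u\not\equiv0$ is positive.
\end{lem}

\begin{proof}
We use V\'azquez's strong maximum principle \cite[Theorem 1]{V}. Let $\beta$ be continuous and non-decreasing on $[0,\infty)$, with $\beta(0)=0$ and $\int_0^1(t\beta(t))^{-1/2}dt=\infty$. The principle says that if $u\ge0$, $u$ and $\Delta u$ are locally integrable, and $\Delta u\le\beta(u)$ a.e.\ in a domain, then either $u\equiv0$ or $u$ is locally bounded below by positive constants. It applies with $\beta(t)=(\max V+2\max Q)\,t\max\{1,\log(1/t)\}$.
\end{proof}

\section{One bump solutions as local minimizers}\label{sec:3}
We begin with a consequence of the well-known scaling law of $I$ (cf.\ \cite{SS,LMZ}).

\begin{lem}\label{lem:mass}
Let $u\in\D$ and $M(u)=b$. Then $I(u)\ge b$. If equality holds and $u\ge0$, then $u$ is a ground state.
\end{lem}

\begin{proof}
For $v\in\D\setminus\{0\}$ we have $I(tv)=t^2(I(v)-M(v)\log t^2)$. So $tv\in\Ne$ when $\log t^2=I(v)/M(v)-1$, and then $b\le I(tv)=t^2M(v)$. Taking logarithms,
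$$ I(v)\ge h(M(v)),\qquad\text{where } h(m)=m+m\log(b/m). $$
As $h(b)=b$, the first claim follows. Suppose that $I(u)=b$ and let $\varphi\in C_0^\infty(\R^N)$. Then $I(u+t\varphi)-h(M(u+t\varphi))$ is minimal at $t=0$. Since $h'(b)=0$, we get $I'(u)\varphi=0$. Lemma \ref{lem:pos} completes the proof.
\end{proof}

Fix $R\in\N$ so large that $\chi=\psi_R$ satisfies
\begin{equation}\label{eq:chi}
\int_{\R^N}\bigl(|\nabla\chi|^2-2Q\chi^2\bigr)\omega_i^2<-2b\qquad(i=1,\dots,k).
\end{equation}
This is possible because the integral tends to $-4M(\omega_i)=-4b$ as $R\to\infty$. Define
\begin{align*}
\Lambda(u)&=I'(u)(\chi u)=\int_{D_R}\Bigl(\chi\bigl(|\nabla u|^2+Vu^2-Qu^2\log u^2\bigr)+u\nabla u\cdot\nabla\chi\Bigr),\\
\Theta(u)&=\Lambda'(u)(\chi u),\\
\Psi(u)&=I(u)+\frac{\Lambda(u)^2}{2b}.
\end{align*}
The functionals $\Lambda$ and $\Theta$ depend only on the restriction of $u$ to $D_R$. On $H^1(D_R)$, $\Lambda$ is of class $C^1$ and $\Theta$ is continuous. Differentiation gives
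$$ \Lambda'(u)\varphi=2I'(u)(\chi\varphi)+\int_{D_R}\bigl((u\nabla\varphi-\varphi\nabla u)\cdot\nabla\chi-2Q\chi u\varphi\bigr). $$
Taking $u=\omega_i$ and $\varphi=\chi\omega_i$, we see that $\Theta(\omega_i)$ is the integral in \eqref{eq:chi}. Thus
\begin{equation}\label{eq:omega}
\Lambda(\omega_i)=0,\qquad\Theta(\omega_i)<-2b,\qquad\Psi(\omega_i)=b.
\end{equation}
The next proposition is the key to the proof.

\begin{pro}\label{pro:min}
There is $\rho\in(0,\rho_0]$ such that for $i=1,\dots,k$:
\begin{enumerate}[(i)]
\item if $\norm{u-\omega_i}_{D_R}\le2\rho$, then $|\Lambda(u)|\le b/4$ and $\Theta(u)\le-2b$;
\item if $u\ge0$ and $0<\norm{u-\omega_i}\le\rho$, then $\Psi(u)>b$.
\end{enumerate}
\end{pro}

\begin{proof}
It suffices to treat one index $i$. By \eqref{eq:omega} and continuity, there are $\tau>0$ and $\rho\in(0,\rho_0]$ such that
$$ |\Lambda(u)|\le b/4,\quad\Theta(e^{t\chi}u)\le-2b\qquad\text{for }|t|\le\tau,\ \norm{u-\omega_i}_{D_R}\le2\rho. $$
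This gives (i). Keeping $\tau$ fixed, we decrease $\rho$ so that the ball $\norm{u-\omega_i}\le\rho$ contains no ground state other than $\omega_i$, and so that the inequalities
$$ M(e^{-\tau\chi}u)<b<M(e^{\tau\chi}u), $$
which hold at $u=\omega_i$, hold on the whole ball.

Let $u\ge0$ lie in this ball and satisfy $\Psi(u)\le b$. Then $u\in\D$, and $f(t)=I(e^{t\chi}u)$ satisfies
$$ f'(t)=\Lambda(e^{t\chi}u),\qquad f''(t)=\Theta(e^{t\chi}u)\le-2b\qquad(|t|\le\tau). $$
Choose $t\in(-\tau,\tau)$ with $M(e^{t\chi}u)=b$. By Lemma \ref{lem:mass}, Taylor's formula and the inequality $t\Lambda\le\frac1{2b}\Lambda^2+\frac b2t^2$,
$$ b\le f(t)\le I(u)+t\Lambda(u)-bt^2\le\Psi(u)-\frac b2t^2\le b-\frac b2t^2. $$
Hence $t=0$ and $M(u)=I(u)=b$. By Lemma \ref{lem:mass}, $u$ is a ground state, so $u=\omega_i$.
\end{proof}

The penalty is not weakly continuous. However, it can lose at most half of what the energy gains in \eqref{eq:split}.

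\begin{lem}\label{lem:lsc}
If $u_n\rightharpoonup u$ in $H^1(D_R)$ and $|\Lambda(u)|\le b/4$, then
$$ \frac{\Lambda(u_n)^2}{2b}\ge\frac{\Lambda(u)^2}{2b}-\frac14\norm{u_n-u}_{D_R}^2+o(1). $$
\end{lem}

\begin{proof}
By Rellich's theorem, $\Lambda(u_n)-\Lambda(u)=\int_{D_R}\chi|\nabla(u_n-u)|^2+o(1)$. Insert this into $\Lambda(u_n)^2\ge\Lambda(u)^2+2\Lambda(u)(\Lambda(u_n)-\Lambda(u))$ and use $0\le\chi\le1$.
\end{proof}

\section{Multi-bump solutions}\label{sec:4}
\subsection{A minimizing problem}
With $\rho$ from Proposition \ref{pro:min}, put
\begin{gather*}
\Omega_P=\sum_{i=1}^k\omega_i(\cdot-P_i),\qquad X_P=\{u\in H^1(\R^N);\ u\ge0,\ \norm{u-\Omega_P}\le\rho\},\\
\Psi_P(u)=I(u)+\frac1{2b}\sum_{i=1}^k\Lambda\bigl(u(\cdot+P_i)\bigr)^2,\qquad m_P=\inf_{X_P}\Psi_P.
\end{gather*}
For every $i$ and $\ell$,
\begin{equation}\label{eq:loc}
\norm{\Omega_P(\cdot+P_i)-\omega_i}_{D_\ell}\to0\quad\text{as }d(P)\to\infty.
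\end{equation}
We always take $d(P)$ so large that the cubes $P_i+D_R$ are disjoint and the norms in \eqref{eq:loc} with $\ell=R$ are at most $\rho$. Then Proposition \ref{pro:min} (i) gives
\begin{equation}\label{eq:bounds}
|\Lambda(u(\cdot+P_i))|\le b/4,\quad\Theta(u(\cdot+P_i))\le-2b\qquad\text{for all }u\in X_P\text{ and all }i.
\end{equation}

\subsection{Proof of Theorem \ref{thm:1}}
We show that $m_P$ is attained, that the minimizers are close to $\Omega_P$, and that they solve \eqref{LS}.

\step{Step 1: $\limsup_{d(P)\to\infty}m_P\le kb$.}
Let $s$ be so large that $\psi_s=1$ on $D_R$ and $\sum_i\norm{\psi_s\omega_i-\omega_i}\le\rho$. Then $w=\sum_i(\psi_s\omega_i)(\cdot-P_i)$ belongs to $X_P$. If $d(P)>s$, the summands have disjoint supports and $w(\cdot+P_i)=\omega_i$ on $D_R$. So the penalty vanishes at $w$, and $m_P\le\sum_iI(\psi_s\omega_i)$. By \eqref{eq:cut}, this sum tends to $kb$ as $s\to\infty$.

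\step{Step 2: For large $d(P)$, $m_P$ is attained at some $u_P\in X_P\cap\D$.}
The set $X_P$ is bounded, closed and convex, so there is a minimizing sequence $u_n\rightharpoonup u\in X_P$. Let $\ell$ be so large that $D_\ell$ contains all the cubes $P_i+D_R$ and $\norm{\Omega_P}_{\R^N\setminus D_\ell}\le\rho$. Then $I_{\R^N\setminus D_\ell}(u_n)\ge0$ by Lemma \ref{lem:small}. We use \eqref{eq:split} on $D_\ell$ and, in view of \eqref{eq:bounds}, Lemma \ref{lem:lsc} on each of the disjoint cubes $P_i+D_R$. This gives
$$ \Psi_P(u_n)\ge I_{D_\ell}(u)+\frac1{2b}\sum_{i=1}^k\Lambda\bigl(u(\cdot+P_i)\bigr)^2+\frac14\norm{u_n-u}_{D_\ell}^2+o(1). $$
Drop the norm term, let $n\to\infty$, and then let $\ell\to\infty$. By \eqref{eq:exh} we get $m_P\ge\Psi_P(u)$. Since $m_P<\infty$ by Step 1, $u$ lies in $\D$.

\step{Step 3: $\norm{u_P-\Omega_P}\to0$ as $d(P)\to\infty$.}
Let $d(P^n)\to\infty$, and write $u_n=u_{P^n}$, $\Omega_n=\Omega_{P^n}$ and $v_i^n=u_n(\cdot+P_i^n)$. It is enough to prove the claim along a subsequence. We may therefore assume that $v_i^n\rightharpoonup v_i$ in $H^1(D_\ell)$ for all $i$ and $\ell$. Then $v_i\ge0$, and \eqref{eq:loc} gives $\norm{v_i-\omega_i}_{D_\ell}\le\rho$ for all $\ell$. Thus $\norm{v_i-\omega_i}\le\rho$, and Proposition \ref{pro:min} applies to $v_i$.

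Let $\ell\ge R$ be so large that $\varepsilon_\ell=\sum_i\norm{\omega_i}_{\R^N\setminus D_\ell}<\rho$. For large $n$ the cubes $P_i^n+D_\ell$ are disjoint. On the complement $A_n$ of their union we have $\norm{\Omega_n}_{A_n}\le\varepsilon_\ell$, hence $\norm{u_n}_{A_n}\le2\rho$. By periodicity,
$$ m_{P^n}=\sum_{i=1}^k\Bigl(I_{D_\ell}(v_i^n)+\frac{\Lambda(v_i^n)^2}{2b}\Bigr)+I_{A_n}(u_n). $$
Apply Step 1 to the left-hand side, \eqref{eq:split} and Lemma \ref{lem:lsc} to the sum, and Lemma \ref{lem:small} to the last term. We obtain
\begin{equation}\label{eq:main}
kb\ge\sum_{i=1}^k\Bigl(I_{D_\ell}(v_i)+\frac{\Lambda(v_i)^2}{2b}\Bigr)+\frac{\delta_\ell}4,
\end{equation}
where
$$ \delta_\ell=\limsup_{n\to\infty}\Bigl(\sum_{i=1}^k\norm{v_i^n-v_i}_{D_\ell}^2+\norm{u_n}_{A_n}^2\Bigr). $$
As $\ell\to\infty$, the sum in \eqref{eq:main} tends to $\sum_i\Psi(v_i)$. By Proposition \ref{pro:min} (ii), $\Psi(v_i)\ge b$, with equality only for $v_i=\omega_i$. So \eqref{eq:main} forces $v_i=\omega_i$ for all $i$, and $\delta_\ell\to0$. Using \eqref{eq:loc} on the cubes and $\norm{\Omega_n}_{A_n}\le\varepsilon_\ell$ outside them, we conclude that
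$$ \limsup_{n\to\infty}\norm{u_n-\Omega_n}^2\le2\delta_\ell+2\varepsilon_\ell^2. $$
The right-hand side tends to $0$ as $\ell\to\infty$.

\step{Step 4: If $\norm{u_P-\Omega_P}<\rho$, then $u_P$ is a positive solution.}
Write $u=u_P$ and $u^i=u(\cdot+P_i)$. Let $\varphi\in H^1(\R^N)$ have compact support, and put $w_t=|u+t\varphi|$. As $t\to0$, we have $w_t\to u$ in $L^2$ and $\norm{w_t}=\norm{u+t\varphi}\to\norm u$. Hence $w_t\to u$ in $H^1$, and $w_t\in X_P$ for small $|t|$. Neither $I$ nor $\Lambda$ changes when a function is replaced by its absolute value, so
$$ \Psi_P(u+t\varphi)=\Psi_P(w_t)\ge\Psi_P(u) $$
for small $|t|$. Differentiating at $t=0$,
\begin{equation}\label{eq:EL}
I'(u)\varphi+\frac1b\sum_{i=1}^k\Lambda(u^i)\,\Lambda'(u^i)\bigl(\varphi(\cdot+P_i)\bigr)=0.
\end{equation}
Take $\varphi=\chi(\cdot-P_j)u$, which vanishes on $P_i+D_R$ for $i\ne j$. Then \eqref{eq:EL} becomes
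$$ \Lambda(u^j)\Bigl(1+\frac{\Theta(u^j)}b\Bigr)=0. $$
By \eqref{eq:bounds} the second factor is at most $-1$, so $\Lambda(u^j)=0$ for every $j$. Now \eqref{eq:EL} says that $u$ solves \eqref{LS}. Since $\Theta(u^j)\ne0$, we have $u\not\equiv0$, and $u>0$ by Lemma \ref{lem:pos}.

\smallskip
Steps 2--4 prove Theorem \ref{thm:1}. \qed

\subsection{Proof of Theorem \ref{thm:2}}
We define $X_P$, $\Psi_P$ and $m_P$ on the torus $T=\R^N/2L\Z^N$, with $\Omega_{L,P,L}$ in place of $\Omega_P$ and $d_L(P)$ in place of $d(P)$. The objects $b$, $\chi$, $\Lambda$, $\Theta$, $\Psi$ and $\rho$ of Section \ref{sec:3} are unchanged. Since $\psi_L\omega_i\to\omega_i$ in $H^1(\R^N)$, \eqref{eq:loc} and \eqref{eq:bounds} remain true. Moreover,
\begin{equation}\label{eq:per}
\norm{\Omega_{s,P,L}-\Omega_{L,P,L}}_T\le\sum_{i=1}^k\norm{(\psi_s-\psi_L)\omega_i}\to0\quad\text{as }s\to\infty,
\end{equation}
uniformly in $P$ and $L\ge s$.

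In Step 1 we take $w=\Omega_{s,P,L}$, which is admissible by \eqref{eq:per}. In Step 2 there is no exterior region, and we use \eqref{eq:split} on the whole period cell. In Step 3, $A_n$ is the complement of the cubes in the torus. Now $\norm{\Omega_n}_{A_n}\le\varepsilon_\ell+o(1)$, which suffices because $\varepsilon_\ell<\rho$. The local limits $v_i$ are again functions on $\R^N$ with $\norm{v_i-\omega_i}\le\rho$, so the rest of that step is unchanged. Step 4 applies with any $\varphi\in H^1(T)$.

Thus, for large $d_L(P)$, the minimizer is a positive periodic solution, and its distance from $\Omega_{L,P,L}$ tends to $0$ as $d_L(P)\to\infty$. Together with \eqref{eq:per}, this proves Theorem \ref{thm:2}. \qed

\begin{thebibliography}{99}
\bibitem{AJ} C. O. Alves and C. Ji, Multi-bump positive solutions for a logarithmic Schr\"odinger equation with deepening potential well, arXiv:1908.09153.

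\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, Ann. Physics 100 (1976), 62--93.

\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{CZR} V. Coti Zelati and P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{dMS} P. d'Avenia, E. Montefusco and M. Squassina, On the logarithmic Schr\"odinger equation, Commun. Contemp. Math. 16 (2014), 1350032.

\bibitem{DG} G. Di Pillo and L. Grippo, A new class of augmented Lagrangians in nonlinear programming, SIAM J. Control Optim. 17 (1979), 618--628.

\bibitem{LMZ} B. Li, J. Mederski and X. Zeng, Ground states and sharp logarithmic Sobolev inequalities for logarithmic Schr\"odinger equations with partial confinement, arXiv:2610.13887.

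\bibitem{LW} Y. Y. Li and Z.-Q. Wang, Gluing approximate solutions of minimum type on the Nehari manifold, Electron. J. Differ. Equ. Conf. 06 (2001), 215--223.

\bibitem{LWZ} T. Liu, J. Wei and W. Zou, Infinitely many positive solutions to nonlinear scalar field equation with nonsmooth nonlinearity, arXiv:2512.23207.

\bibitem{Se} \'E. S\'er\'e, Existence of infinitely many homoclinic orbits in Hamiltonian systems, Math. Z. 209 (1992), 27--42.

\bibitem{SS} M. Squassina and A. Szulkin, Multiple solutions to logarithmic Schr\"odinger equations with periodic potential, Calc. Var. Partial Differential Equations 54 (2015), 585--597; erratum, ibid. 56 (2017).

\bibitem{TZ} K. Tanaka and C. Zhang, Multi-bump solutions for logarithmic Schr\"odinger equations, Calc. Var. Partial Differential Equations 56 (2017), Art. 33; arXiv:1608.01742.

\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.

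\bibitem{WZZ} Z.-Q. Wang, C. Zhang and Z. Zhang, Multiple bump solutions to logarithmic scalar field equations, Adv. Differential Equations 28 (2023), 981--1036.
\end{thebibliography}

\end{document}
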